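\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Normalized solutions of nonlinear Schr\"odinger equations with a prescribed number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
\[
\begin{cases}
-\Delta u-g(u)=\lambda u,\\
u\in H^1(\R^N),\ \int_{\R^N}u^2=m,\ \lambda\in\R,
\end{cases}
\]
for $N\ge2$ and a continuous $g$ which is mass supercritical and Sobolev subcritical at infinity. We assume neither oddness, nor monotonicity, nor the Ambrosetti--Rabinowitz condition. If $\limsup_{|s|\to\infty}g(s)s/G(s)<2^*$, where $G$ is the primitive of $g$, we find radial solutions with exactly $k$ nodes for every $m>0$ and every large $k$. If $N\le4$ and $g$ is superlinear and focusing near $0$, this condition can be dropped for almost every $m$. For sums of mass supercritical powers including the Sobolev critical one we obtain every $k\ge0$ and every $m>0$ when $N\ge4$, and in part of the range when $N=3$.
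\end{abstract}

\section{Introduction}
This paper is about the multiplicity of solutions of
\begin{equation}\label{problem}
\begin{cases}
-\Delta u-g(u)=\lambda u,\\
u\in H^1(\R^N),\ \int_{\R^N}u^2=m,\ \lambda\in\R,
\end{cases}
\end{equation}
where $N\ge2$ and the mass $m>0$ is given. A typical nonlinearity is
\begin{equation}\label{model}
g(s)=\sum_{i=1}^l a_i|s|^{p_i-2}s,\quad 2<p_1<\dots<p_l\le2^*,\quad a_l>0,\quad p_l>2+\frac4N,
\end{equation}
with $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=2$.

Solutions describe standing waves of a nonlinear Schr\"odinger equation, whose flow conserves the mass. They are the critical points of
\[
J(u)=\frac12\int_{\R^N}|\nabla u|^2-\int_{\R^N}G(u),\qquad G(s)=\int_0^sg(t)\,dt,
\]
on an $L^2$-sphere. For the nonlinearities treated here $J$ is unbounded below on that sphere.

Jeanjean \cite{Je97} found one solution for odd $g$ satisfying
\begin{equation}\label{AR}
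0<\alpha G(s)\le g(s)s\le\beta G(s)\quad\text{for all }s\ne0,\qquad 2+\frac4N<\alpha\le\beta<2^*.
\end{equation}
Under the same hypotheses Bartsch and de Valeriola \cite{BdV} obtained infinitely many radial solutions; see also \cite{BS,IT}. Jeanjean and Lu \cite{JL} proved this multiplicity for another class of odd $g$. In place of \eqref{AR} they require that $(g(s)s-2G(s))/|s|^{2+4/N}$ be strictly increasing for $s>0$ and, if $N\ge3$, that $g(s)s<2^*G(s)$ for all $s\neq0$. Without global conditions of this kind, Cingolani, Gallo and Tanaka \cite{CGT} recently found one positive solution for every $m$ when $N=2,3$ and $g$ is asymptotic to suitable powers at $0$ and at infinity. For positive solutions see also \cite{JZZ} and, in the Sobolev critical case, \cite{So20,WW}. In a ball, with $g$ a subcritical power, Soave \cite{So26} reaches every mass by shooting for radial solutions with many nodes; see also \cite{WY}.

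Our standing assumptions concern only the size of $g$ at $0$ and at infinity:
\begin{itemize}
\item[($H_1$)] $g:\R\to\R$ is continuous and $g(s)=O(|s|)$ as $s\to0$;
\item[($H_2$)] $G(s)/|s|^{2+4/N}\to\infty$ as $|s|\to\infty$;
\item[($H_3$)] as $|s|\to\infty$, $g(s)=o(|s|^{2^*-1})$ if $N\ge3$, and $g(s)=o(e^{\gamma s^2})$ for all $\gamma>0$ if $N=2$.
\end{itemize}
We shall also refer to the one-sided conditions
\[
(A)\quad\limsup_{|s|\to\infty}\frac{g(s)s}{G(s)}<2^*,\qquad\qquad
(B)\quad\liminf_{|s|\to\infty}\frac{g(s)s}{G(s)}>2.
\]
A \emph{node} of a radial function $u=u(r)$ is a zero in $(0,\infty)$. We say that \eqref{problem} has a \emph{$k$-nodal pair} if it has two radial solutions $(\lambda_k^\pm,u_k^\pm)$ with $\lambda_k^\pm<0$, with exactly $k$ nodes, and with $\pm u_k^\pm(0)>0$.

\begin{theorem}\label{main}
Assume $(H_1)$--$(H_3)$ and $(A)$. For every $m>0$ there is $k_0$ such that \eqref{problem} has a $k$-nodal pair for every $k\ge k_0$. Moreover $J(u_k^\pm)\to\infty$ and $\lambda_k^\pm\to-\infty$ as $k\to\infty$.
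\end{theorem}

Thus of the inequalities \eqref{AR} only the last one is kept, and only for large $|s|$. The theorem covers \eqref{model} with $p_l<2^*$ and lower order coefficients of any sign. It also covers $g(s)=|s|^{p-2}s(1+b\sin s)$ with $p>2+4/N$ and $p(1+|b|)<2^*$. Neither exponent in the hypotheses can be reached: for $g(s)=|s|^{4/N}s$ there is no solution of small mass, and for $g(s)=|s|^{2^*-2}s$ there are at most two radial solutions of a given mass. One cannot always take $k_0=0$, since positive solutions of large mass may fail to exist \cite{JZZ}.

Condition $(A)$ can be traded for information on the zero frequency equation:
\begin{itemize}
\item[($Z$)] $g(s)=o(|s|)$ as $s\to0$, and $-\Delta u=g(u)$ has no nontrivial radial solution in $H^1(\R^N)$ with finitely many nodes.
\end{itemize}

\begin{theorem}\label{second}
Assume $(H_1)$--$(H_3)$ and $(Z)$. For almost every $m>0$ there is $k_0$ such that \eqref{problem} has a $k$-nodal pair for every $k\ge k_0$, and $J(u_k^\pm)\to\infty$. This holds for every $m>0$ if $(A)$ or $(B)$ is satisfied. In either case one can take $k_0=0$ if $g(s)=o(|s|^{1+4/N})$ as $s\to0$.

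If $g(s)=o(|s|)$ as $s\to 0$, then $(Z)$ holds in each of the following cases:
\begin{itemize}
\item[(i)] $N\le4$ and $g(s)s\ge0$ for $|s|$ small;
\item[(ii)] $N\ge3$ and $g(s)s<2^*G(s)$ for all $s\ne0$.
\end{itemize}
\end{theorem}

The hypotheses of \cite{BdV}, of the radial multiplicity theorem in \cite{JL}, and of \cite[Theorem 1.2]{CGT} (with $g$ extended as an odd function) each imply $(Z)$, $(B)$ and $g(s)=o(|s|^{1+4/N})$. So in each of these settings we get solutions with any number of nodes, for every mass. We can also pass to the endpoint $\beta=2^*$ of \eqref{AR}.

\begin{theorem}\label{critical}
Let $N\ge3$ and let $g$ be given by \eqref{model} with $l\ge2$, all $a_i>0$, $p_1>2+4/N$ and $p_l=2^*$. If $N=3$ assume that $p_{l-1}>5$. Then \eqref{problem} has a $k$-nodal pair for every $m>0$ and every $k\ge0$, and $J(u_k^\pm)\to\infty$.
\end{theorem}

We are not aware of an earlier result giving infinitely many solutions of \eqref{problem} for every mass with such critical nonlinearities.

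We do not know whether $(H_1)$--$(H_3)$ alone yield infinitely many solutions for every $m$. For $N\le4$ our results leave out only a null set of masses, provided $g(s)=o(|s|)$ and $g(s)s\ge0$ near $0$. The case $N=3$, $p_{l-1}\le5$ of Theorem~\ref{critical} is not treated.

The proofs use a min-max in which the frequency, the nodal radii and the nodal pieces are independent variables. Treating the frequency as a variable is the Lagrangian approach of \cite{HT,CGT}. Varying the nodal radii goes back to Nehari \cite{Ne}; see also \cite{BW}. Here no Nehari manifold is available, and a logarithmic penalty keeps the pieces from vanishing. Dilating all radii at once produces the Pohozaev identity, as in \cite{Je97}. The monotonicity trick \cite{St,Je99}, applied to the mass, then gives solutions for almost every $m$. To reach every $m$ we prove a bound on the frequency of solutions with a fixed number of nodes.

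\section{Proof of Theorem \ref{main}}
We assume $(H_1)$--$(H_3)$ throughout this section; $(A)$ and $(B)$ are used only where stated. Let $E=H^1_{\rm rad}(\R^N)$ with norm $\|u\|^2=|\nabla u|_2^2+|u|_2^2$, where $|\cdot|_p$ is the $L^p$-norm. Integrals without a differential are taken with respect to Lebesgue measure on $\R^N$. We put $\omega=-\lambda$, so that the equation reads
\begin{equation}\label{eq}
-\Delta u+\omega u=g(u),\qquad u\in E,
\end{equation}
and we write
\[
\nu=\frac{N-2}2,\qquad H(s)=NG(s)-\nu g(s)s,\qquad I_\omega(u)=J(u)+\frac\omega2|u|_2^2 .
\]
By $(H_1)$ and $(H_2)$, for every $K>0$ there is $C_K$ such that
\begin{equation}\label{lower}
G(s)\ge K|s|^{2+4/N}-C_Ks^2\quad\text{for all }s\in\R.
\end{equation}
By the Sobolev inequality (the Moser--Trudinger inequality if $N=2$), $J$ is of class $C^1$. We use the compactness lemma of Strauss \cite[Theorem A.I]{BL} in the following standard form.
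\begin{itemize}
\item[($C$)] If $\theta$ is continuous, $\theta(s)=o(s^2)$ as $s\to0$ and $|\theta(s)|\le C(s^2+|g(s)s|)$, then $u\mapsto\int\theta(u)$ is weakly sequentially continuous on $E$.
\end{itemize}

A solution of \eqref{eq} is a $C^2$ function of $r\ge0$ which tends to $0$ at infinity. We associate with it
\[
\cE(r)=\frac12u'^2-\frac\omega2u^2+G(u),\qquad P(r)=r^N\cE(r)+\nu r^{N-1}uu'.
\]
Differentiation gives
\begin{equation}\label{EP}
\cE(r)=(N-1)\int_r^\infty u'(t)^2\,\frac{dt}t,\qquad
P(r)=\int_0^r\big(H(u)-\omega u^2\big)t^{N-1}dt,
\end{equation}
and the Nehari and Pohozaev identities take the form
\begin{equation}\label{NP}
|\nabla u|_2^2+\omega|u|_2^2=\int g(u)u,\qquad \int H(u)=\omega|u|_2^2,\qquad I_\omega(u)=\frac1N|\nabla u|_2^2.
\end{equation}

\begin{lemma}\label{shape}
Let $u\ne0$ solve \eqref{eq}. Then $u(0)\ne0$ and all nodes are simple. If there are $k$ nodes, then $(0,\infty)$ is the union of at most $2k+2$ intervals on which $u$ is monotone.
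\end{lemma}

\begin{proof}
If $u(0)=0$ then $\cE(0)=0$, so $u\equiv0$ by \eqref{EP}. A double zero is excluded by Gronwall's lemma, because $|g(u)|\le C|u|$. On each nodal interval $|u|$ is first nondecreasing and then nonincreasing. Otherwise $|u|$ would have a positive local minimum at some $a$, and there would be $b>a$ with $u(b)=u(a)$ and $u$ not constant on $[a,b]$. Since $u'(a)=0$ this gives $\cE(b)\ge\cE(a)$, contrary to \eqref{EP}.
\end{proof}

The next lemma is the bound on the frequency.

\begin{lemma}\label{freq}
Assume $(A)$ or $(B)$. Let $(\omega_n,u_n)$ be solutions of \eqref{eq} with $k$ nodes such that $|u_n|_2^2\to m>0$ and $J(u_n)$ is bounded. Then $(\omega_n)$ is bounded above.
\end{lemma}

\begin{proof}
Suppose that $\omega_n\to\infty$. The function $w=w_n=\omega_n^{-N/4}u_n(\omega_n^{-1/2}\,\cdot)$ solves $-\Delta w+w=g_n(w)$, where $g_n=G_n'$ and $G_n(s)=\omega_n^{-1-N/2}G(\omega_n^{N/4}s)$. From now on $\cE$ and $P$ refer to this equation. By \eqref{NP},
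\begin{equation}\label{limits}
|w|_2^2\to m,\qquad|\nabla w|_2^2\to\frac{Nm}2\ge m,
\end{equation}
and $\int G_n(w)$ is bounded. By \eqref{lower} we have $G_n(s)\ge K|s|^{2+4/N}-C_Ks^2/\omega_n$ for every $K$, so $|w|_{2+4/N}\to0$. Hence $w\to0$ weakly in $E$, in $L^2_{\rm loc}(\R^N)$, and locally uniformly on $(0,\infty)$.

\emph{Step 1: the derivative is concentrated on a few shells.} By \eqref{EP}, $0\le\cE(r)\le Cr^{-N}$. For large $n$ we also have $w'^2=2\cE+w^2-2G_n(w)\le2\cE+2w^2$. Put $a(r)=r^{(N-1)/2}|w|$ and $b(r)=r^{(N-1)/2}|w'|$. The one-dimensional Sobolev inequality gives $\sum_{i\ge1}\max_{[i,i+1]}a^2\le C$, and so
\[
b(r)\le C\big(r^{-1/2}+a(r)\big)\le C\quad\text{for }r\ge1.
\]
Integrating by parts on each interval of Lemma~\ref{shape}, we find for every $R>1$ that
\[
\int_1^\infty b\,dr\le C\sup_{[1,\infty)}a+C\int_1^\infty\frac ar\,dr\le C,\qquad
\int_1^Rb\,dr\le C_R\max_{[1,R]}|w|\to0 .
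\]
In particular $\int_1^Rw'^2dr\to0$. Hence $\cE(1)\to0$ by \eqref{EP}, and therefore $w'(1)\to0$ and $P(1)\to0$.

Fix $\eps\in(0,1)$. Below, $C$ and $O(\eps)$ are uniform in $\eps$ and $n$, while $o(1)$ refers to $n\to\infty$. The set $S=\{r\ge1:a(r)\ge\eps\}$ meets at most $C\eps^{-2}$ intervals $[i,i+1]$, and $\inf S\to\infty$. Let $\chi(r)=\max\{0,1-\eps\operatorname{dist}(r,S)\}$, with $\chi=0$ if $S$ is empty, and let $\Omega=\{|x|>1\}$. The support of $\chi$ has bounded length and moves to infinity. Thus
\begin{gather}
\int_\Omega\chi\,\cE\le C\int_1^\infty\chi\,\frac{dr}r\to0,\label{chi1}\\
\int_\Omega(1-\chi)w'^2\le C\int_1^\infty(r^{-1/2}+\eps)\,b\,dr\le C\eps+o(1).\label{chi2}
\end{gather}
Let $\zeta$ be one of $\chi$, $1-\chi$, $1$. Multiplying the equation by $\zeta w$ and using $|\zeta'|\le\eps$ and $w(1)w'(1)\to0$, we obtain
\begin{equation}\label{local}
\int_\Omega\zeta\big(w'^2+w^2-g_n(w)w\big)=O(\eps)+o(1).
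\end{equation}

\emph{Step 2: the case $(A)$.} There is $\beta\in(2,2^*)$ with $g(s)s\le\beta G(s)+Cs^2$ for all $s$. Hence $g_n(s)s\le\beta G_n(s)+Cs^2/\omega_n$. We insert this and $G_n(w)=\cE+\frac12(w^2-w'^2)$ into \eqref{local} with $\zeta=\chi$. By \eqref{chi1},
\[
(\beta+2)\int_\Omega\chi w'^2\le(\beta-2)\int_\Omega\chi w^2+C\eps+o(1).
\]
With \eqref{chi2} and $\eps\to0$ this gives $\limsup\int_\Omega w'^2\le\frac{\beta-2}{\beta+2}\,m<m$. On the unit ball $B_1$, \eqref{EP} and $P(1)\to0$ give $(N-\nu\beta)\int_{B_1}G_n(w)\le o(1)$, where $N-\nu\beta>0$. Therefore
\[
\int_{B_1}w'^2\le\int_{B_1}g_n(w)w+o(1)\le o(1).
\]
This contradicts \eqref{limits}.

\emph{Step 3: the case $(B)$.} Now $g_n(s)s\ge\alpha G_n(s)-Cs^2/\omega_n$ for some $\alpha>2$, and \eqref{local} yields
\begin{equation}\label{caseB}
(\alpha-2)\int_\Omega\zeta w^2+2\alpha\int_\Omega\zeta\,\cE\le(\alpha+2)\int_\Omega\zeta w'^2+C\eps+o(1).
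\end{equation}
Taking $\zeta=1-\chi$ and using \eqref{chi1} and \eqref{chi2}, we see that $\int_\Omega\cE\to0$. By \eqref{EP} and Fubini's theorem,
\[
\int_1^\infty\cE\,r^{N-1}dr=\frac{N-1}N\int_1^\infty w'^2\,(t^N-1)\,\frac{dt}t .
\]
Since also $\int_1^2w'^2dr\to0$, it follows that $\int_\Omega w'^2\to0$. Then \eqref{caseB} with $\zeta=1$ gives $\int_\Omega w^2\to0$. So $|w|_2\to0$, again contradicting \eqref{limits}.
\end{proof}

We turn to the variational setting and fix $k\ge0$. It suffices to look for solutions with $u(0)>0$, because $-g(-s)$ satisfies the same hypotheses as $g$. Let $A_j=[j,j+1]$ for $0\le j<k$ and $A_k=[k,\infty)$. Let $X_j$ be the space of those $v\in E$ which vanish for $r\notin A_j$. For $y\in\R^{k+1}$ let $\psi_y$ be the homeomorphism of $[0,\infty)$ which is affine with slope $e^{y_j}$ on each $A_j$. A point
\[
x=(\omega,y,v)\in\cM=\R\times\R^{k+1}\times X_0\times\dots\times X_k
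\]
determines radii $r_j=\psi_y(j)$, $0\le j\le k$, and pieces $u_j=v_j\circ\psi_y^{-1}$. These are supported in $[r_j,r_{j+1}]$, where $r_{k+1}=\infty$. We measure tangent vectors at $x$ by
\[
|(\dot\omega,\eta,z)|_x=|\dot\omega|+\max_j|\eta_j|+\sum_j\|z_j\circ\psi_y^{-1}\|,
\]
and derivatives by the dual norm. The quotients $\psi_y/\psi_{\bar y}$ and $\psi'_y/\psi'_{\bar y}$ lie between $e^{-|y-\bar y|}$ and $e^{|y-\bar y|}$. So the norms at two points differ at most by a factor $e^{C|y-\bar y|}$. Consequently every locally Lipschitz vector field $V$ with $|V(x)|_x\le1$ has a global flow.

Let $g^j(s)=g(s)$ if $(-1)^js\ge0$, and $g^j(s)=0$ otherwise. Define $G^j$ and $I^j_\omega$ accordingly. Set
\[
\omega_*=\max\Big\{0,\limsup_{s\to0}\frac{g(s)}s\Big\},\qquad\omega_1=2\omega_*+1,
\]
and fix $\omega_0\in(2\omega_*,\omega_1]$. By $(H_1)$ and $(H_3)$ there are $\rho_1,\kappa>0$, independent of $k$ and $\omega_0$, such that
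\begin{equation}\label{sphere}
I^j_{\omega_1}(u)\ge\kappa\quad\text{if }\|u\|=\rho_1 .
\end{equation}
Likewise there are $\rho\in(0,\rho_1]$ and $\kappa_0>0$ such that
\begin{equation}\label{small}
(I^j_\omega)'(u)u\ge\kappa_0\|u\|^2\quad\text{if }\|u\|\le\rho\text{ and }\omega\ge\omega_0/2.
\end{equation}
We need two penalty functions:
\[
h(\omega)=\frac\omega2+\frac{\max\{0,\omega_0-\omega\}^2}{\omega_0},\qquad
\pi(t)=\begin{cases}\log t+1-t,&0\le t\le1,\\0,&t\ge1.\end{cases}
\]
Note that $\pi\le0$, that $h(\omega)\ge\max\{0,\omega/2\}$, and that $h(\omega)\to\infty$ as $|\omega|\to\infty$. Moreover $h'\le\frac12$, and $h'(\omega)\ge0$ exactly when $\omega\ge\frac34\omega_0$. Our functional is
\[
\Phi_m(x)=\sum_{j=0}^k\Big(I^j_\omega(u_j)+\pi\big(\|u_j\|^2/\rho^2\big)\Big)-m\,h(\omega).
\]
After the substitution $r=\psi_y(t)$, the variable $y$ enters only through smooth weights. Hence $\Phi_m:\cM\to[-\infty,\infty)$ is continuous, and it is $C^1$ where it is finite, that is, where all $v_j\ne0$. If all $\|u_j\|>\rho$, then
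\begin{equation}\label{dy}
\partial_y\Phi_m(x)\eta=\sum_j\int\Big[\Big(\frac12u_j'^2+\frac\omega2u_j^2-G^j(u_j)\Big)\Big(\xi'+\frac{N-1}r\,\xi\Big)-u_j'^2\,\xi'\Big].
\end{equation}
Here $\xi$ is the continuous function with $\xi(0)=0$ and $\xi'=\eta_j$ on $(r_j,r_{j+1})$.

\begin{lemma}\label{PS}
Let $m_n\to m>0$ and $x_n=(\omega_n,y_n,v_n)\in\cM$. Suppose that $(\omega_n)$ is bounded, $\Phi_{m_n}(x_n)\to c\in\R$ and $|\Phi'_{m_n}(x_n)|_{x_n}\to0$. Then along a subsequence $\omega_n\to\omega\ge\frac34\omega_0$, and \eqref{eq} has a solution $u$ with exactly $k$ nodes such that
\begin{equation}\label{values}
u(0)>0,\qquad|u|_2^2=2mh'(\omega),\qquad\frac1N|\nabla u|_2^2=I_\omega(u)=c+mh(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_{n,j}$ and $r_{n,j}$ be the pieces and radii of $x_n$, and let $u_n=\sum_ju_{n,j}$. We pass to subsequences freely, so $\omega_n\to\omega$. The derivative in $\omega$ gives $|u_n|_2^2\to2mh'(\omega)$. Hence $\omega\ge\frac34\omega_0$. If $t=\|u_{n,j}\|^2/\rho^2\le1$ and $n$ is large, then \eqref{small} gives
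\[
\partial_{v_j}\Phi_{m_n}(x_n)v_{n,j}\ge\kappa_0\rho^2t+2(1-t)\ge\min\{\kappa_0\rho^2,2\},
\]
which is impossible. So $\|u_{n,j}\|>\rho$ for all $j$, and the terms with $\pi$ vanish near $x_n$. For $\eta=(1,\dots,1)$ we have $\xi=r$, and \eqref{dy} shows that $|\nabla u_n|_2^2\to N(c+mh(\omega))$. Thus the pieces are bounded, and we may assume that $u_{n,j}\rightharpoonup u_j$ in $E$ and $r_{n,j}\to r_j\in[0,\infty]$.

Choose $\omega'\in(\omega_*,\omega)$, and let $\theta^\pm\ge0$ be the positive and negative parts of $g^j(s)s-\omega's^2$. Since $\partial_{v_j}\Phi_{m_n}(x_n)v_{n,j}\to0$ and $\theta^+$ vanishes near $0$, property $(C)$ yields
\begin{equation}\label{split}
|\nabla u_{n,j}|_2^2+(\omega-\omega')|u_{n,j}|_2^2+\int\theta^-(u_{n,j})\to\int\theta^+(u_j).
\end{equation}
The left side is bounded away from $0$, so $u_j\ne0$. As $u_j$ vanishes outside $[r_j,r_{j+1}]$, we get $0=r_0<r_1<\dots<r_k<\infty$.

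A radial test function with compact support in the limiting annulus (or ball) is admissible for large $n$. Hence $u_j$ solves $-\Delta u_j+\omega u_j=g^j(u_j)$ there, with zero boundary values. Testing with the part of $u_j$ of the wrong sign shows that $(-1)^ju_j\ge0$. Testing with $u_j$ shows that the left side of \eqref{split} converges to its value at $u_j$. Each of its three terms is lower semicontinuous along the sequence, so $u_{n,j}\to u_j$ strongly in $E$.

Let $u=\sum_ju_j$. We can now pass to the limit in \eqref{dy}, since $|\xi'|$ and $|\xi|/r$ are bounded by $\max_j|\eta_j|$. On each interval $(r_j,r_{j+1})$ the limiting integrand, multiplied by $r^{N-1}$, equals $-(r^{N-1}\xi\cE)'$. There is no contribution from $0$, and none from infinity because $r^{N-1}\cE$ is integrable. Thus
\[
\sum_{j=1}^kr_j^{N-1}\xi(r_j)\big(u'(r_j+)^2-u'(r_j-)^2\big)=0 .
\]
The values $\xi(r_j)$ are arbitrary and the signs of the pieces alternate. Hence $u'(r_j+)=u'(r_j-)$ for all $j$, and $u$ solves \eqref{eq}. By Lemma~\ref{shape} its nodes are exactly $r_1,\dots,r_k$, and $u(0)>0$. The rest of \eqref{values} follows from the strong convergence.
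\end{proof}

Next we describe the linking. Fix smooth, compactly supported functions $\phi_j\in X_j\setminus\{0\}$ with $(-1)^j\phi_j\ge0$. With $\hat\omega=\max\{\omega,1\}$, put
\[
\Theta(\omega)=\sum_j\sup_{t\ge0}I_\omega\big(t\phi_j(\hat\omega^{1/2}\,\cdot)\big).
\]
For $\omega\le1$ we have $\Theta(\omega)\le\Theta(1)$. For $\omega\ge1$, replacing $t$ by $\omega^{N/4}t$ and using \eqref{lower}, we find
\[
\Theta(\omega)\le CK^{-N/2}(1+C_K/\omega)^{1+N/2}\,\omega\quad\text{for every }K>0 .
\]
So $\Theta(\omega)=o(\omega)$ as $\omega\to\infty$, and the numbers
\begin{equation}\label{bounds}
\underline c(k,m)=(k+1)\kappa-\frac{m\omega_1}2,\qquad
\bar c(k,m)=\sup_{\omega\in\R}\Big(\Theta(\omega)-\frac m2\max\{\omega,0\}\Big)
\end{equation}
are finite. They do not depend on $\omega_0$.

Fix $0<m_1<m_2$. On the box $Q=[\omega_-,\omega_+]\times[0,T]^{k+1}$ define
\[
\gamma_0(\omega,t)=\big(\omega,\ -\tfrac12(\log\hat\omega)(1,\dots,1),\ t_0\phi_0,\dots,t_k\phi_k\big).
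\]
Then $\Phi_m\circ\gamma_0\le\Theta(\omega)-mh(\omega)$. The right side tends to $-\infty$ as $|\omega|\to\infty$. On the faces $t_j=0$ we have $\Phi_m\circ\gamma_0=-\infty$. On the faces $t_j=T$ it tends uniformly to $-\infty$ as $T\to\infty$, by \eqref{lower}. So we can choose first $\omega_-<\omega_1<\omega_+$ and then $T$ in such a way that
\begin{equation}\label{bdry}
\Phi_m\circ\gamma_0<-\frac{m_2\omega_1}2-1\quad\text{on }\partial Q,\text{ for all }m\in(m_1,m_2),
\end{equation}
and that $\|u_j\|>\rho_1$ on the face $t_j=T$. For $m\in(m_1,m_2)$ let
\[
\Gamma=\{\gamma\in C(Q,\cM):\gamma=\gamma_0\text{ on }\partial Q\},\qquad
c(m)=\inf_{\gamma\in\Gamma}\max_Q\Phi_m\circ\gamma .
\]

\begin{lemma}\label{link}
The function $c$ is nonincreasing, and $\underline c(k,m)\le c(m)\le\bar c(k,m)$.
\end{lemma}

\begin{proof}
Monotonicity follows from $h\ge0$, and $\gamma_0$ gives the upper bound. For $\gamma\in\Gamma$, each of the $k+2$ functions $\omega-\omega_1$, $\|u_0\|-\rho_1,\dots,\|u_k\|-\rho_1$, evaluated along $\gamma$, takes opposite signs on the corresponding pair of faces of $Q$. By the Poincar\'e--Miranda theorem they have a common zero. At that point $\Phi_m\ge\underline c(k,m)$ by \eqref{sphere}.
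\end{proof}

\begin{lemma}\label{alt}
Fix $k\ge0$ and $\omega_0\in(2\omega_*,\omega_1]$. For almost every $m>0$, and for every $m>0$ if $(A)$ or $(B)$ holds, there is a solution $(\omega,u)$ of \eqref{eq} with exactly $k$ nodes and $u(0)>0$ which satisfies one of the following:
\begin{itemize}
\item[(a)] $\omega\ge\omega_0$, \ $|u|_2^2=m$, \ and \ $\underline c(k,m)\le J(u)\le\bar c(k,m)$;
\item[(b)] $0<\omega<\omega_0$, \ $|u|_2^2\le m$, \ and \ $\underline c(k,m)\le\frac1N|\nabla u|_2^2\le\bar c(k,m)+\frac12m\omega_1$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to consider $m\in(m_1,m_2)$ and to find a sequence as in Lemma~\ref{PS} with $\underline c(k,m)\le c\le\bar c(k,m)$. Indeed, \eqref{values} then gives (a) if $\omega\ge\omega_0$. If $\frac34\omega_0\le\omega<\omega_0$ it gives (b), since $0\le h(\omega)\le\omega_0/2$.

Suppose first that $c$ is differentiable at $m$, which is true for almost every $m$. Let $\delta_n\searrow0$ and $L=|c'(m)|+2$. For large $n$ there is $\gamma_n\in\Gamma$ with
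\[
\Phi_m+\delta_nh(\omega)=\Phi_{m-\delta_n}\le c(m)+L\delta_n\quad\text{on }\gamma_n(Q).
\]
At the points of $\gamma_n(Q)$ where $\Phi_m\ge c(m)-\delta_n$ we have $h(\omega)\le L+1$. Hence $|\omega|\le R$ there, with $R$ independent of $n$.

We claim that $\Phi_m$ has a Palais--Smale sequence at the level $c(m)$ with $|\omega|\le R+2$. If not, there is $\delta\in(0,\frac12)$ such that $|\Phi_m'(x)|_x>\delta$ on the closed set
\[
U=\{x:|\omega|\le R+2,\ |\Phi_m(x)-c(m)|\le2\delta\}.
\]
A partition of unity provides a locally Lipschitz field $V$, vanishing outside $U$, such that $|V|_x\le1$ and $\Phi_m'V\le0$ on $U$, and such that $\Phi_m'V\le-\delta$ where $|\omega|\le R+1$ and $|\Phi_m-c(m)|\le\delta$. Let $\sigma$ be the time one map of its flow. By \eqref{bdry} and Lemma~\ref{link}, $\sigma\circ\gamma_n\in\Gamma$. Take $n$ with $L\delta_n<\delta/2$. A point of $\gamma_n(Q)$ with $\Phi_m\ge c(m)-\delta_n$ stays in $\{|\omega|\le R+1\}$ up to time one, so it ends in $\{\Phi_m\le c(m)-\delta/2\}$. All other points stay below the level $c(m)-\delta_n$. This contradicts the definition of $c(m)$ and proves the claim.

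Now assume $(A)$ or $(B)$ and let $m\in(m_1,m_2)$ be arbitrary. Choose points of differentiability $\mu_n\searrow m$. By the claim and Lemma~\ref{PS} there are solutions $(\omega_n,u_n)$ with $k$ nodes which satisfy \eqref{values} for the mass $\mu_n$ and the level $c(\mu_n)$. If $\omega_n\ge\omega_0$, then $|u_n|_2^2=\mu_n$ and $J(u_n)=c(\mu_n)$. So Lemma~\ref{freq} shows that $(\omega_n)$ is bounded. From the $n$-th Palais--Smale sequence we pick a point $x_n$ whose frequency is within $1$ of $\omega_n$ and for which
\[
|\Phi_{\mu_n}(x_n)-c(\mu_n)|+|\Phi'_{\mu_n}(x_n)|_{x_n}\le\frac1n .
\]
Then $(x_n)$ is as required, with $c=\lim c(\mu_n)\in[\underline c(k,m),c(m)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By $(A)$ there is $\beta\in(2,2^*)$ with $g(s)s\le\beta G(s)+Cs^2$ for all $s$. Hence $H(s)\ge(N-\nu\beta)G(s)-Cs^2$. By \eqref{NP}, a solution with $\omega>0$ and $|u|_2^2\le m$ satisfies $\int G(u)\le C(1+\omega)m$, and therefore
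\begin{equation}\label{apriori}
J(u)\le\frac1N|\nabla u|_2^2\le\frac1N\int g(u)u\le C(1+\omega)m .
\end{equation}
Here $C$ depends only on $g$ and $N$. We apply Lemma~\ref{alt} with $\omega_0=\omega_1$. Since $\underline c(k,m)\to\infty$ as $k\to\infty$, \eqref{apriori} rules out (b) for all large $k$. So (a) holds, and $J(u)\ge\underline c(k,m)\to\infty$. Finally \eqref{apriori} shows that $\omega\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{second}}
Here $\omega_*=0$ and $\omega_1=1$. We apply Lemma~\ref{alt} with $\omega_0=1/n$ for all $n\ge1$ and all $k\ge0$, to $g(s)$ and to $-g(-s)$. This excludes a null set of masses, and no mass at all if $(A)$ or $(B)$ holds. Fix one of the remaining $m$ and fix $k$. If alternative (a) occurs for some $n$, we have the desired solution, with
\begin{equation}\label{level}
\underline c(k,m)\le J(u)\le\bar c(k,m).
\end{equation}

Otherwise there are solutions $(\omega_n,u_n)$ with $k$ nodes such that $\omega_n\to0$, $|u_n|_2^2\le m$, and $(u_n)$ is bounded in $E$. A subsequence converges weakly, and locally uniformly on $(0,\infty)$, to a solution $u\in E$ of $-\Delta u=g(u)$. This limit changes sign at most $k$ times. If it were nontrivial, it would have at most $k$ nodes by Lemma~\ref{shape}. So $u=0$ by $(Z)$, and $(C)$ gives
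\begin{equation}\label{vanish}
0<|\nabla u_n|_2^2\le\int g(u_n)u_n\to0 .
\end{equation}
In view of (b), this is impossible as soon as $\underline c(k,m)>0$, that is, for all large $k$.

If $g(s)=o(|s|^{1+4/N})$ at $0$, then \eqref{vanish} is impossible for every $k$. Indeed, for $N\ge3$ we have $g(s)s\le\eps|s|^{2+4/N}+C_\eps|s|^{2^*}$. The Gagliardo--Nirenberg and Sobolev inequalities then give
\[
\int g(u_n)u_n\le C\eps m^{2/N}|\nabla u_n|_2^2+o\big(|\nabla u_n|_2^2\big),
\]
which contradicts \eqref{vanish} for small $\eps$. For $N=2$ the same estimate follows from $g(s)s\le\eps s^4+C_\eps s^6e^{s^2}$ and the Moser--Trudinger inequality.

It remains to verify $(Z)$ in the two stated cases. Let $u\in E\setminus\{0\}$ solve $-\Delta u=g(u)$ and have finitely many nodes. In case (ii) we have $H(s)>0$ for $s\ne0$, whereas $\int H(u)=0$ by \eqref{NP}. In case (i) we may assume that $u>0$ for large $r$. Then $r^{N-1}u'$ is eventually nonincreasing. Since $u\to0$, it is eventually at most $-c$ for some $c>0$. So $u(r)\ge c\int_r^\infty t^{1-N}dt$ for large $r$. This is absurd for $N=2$, and it contradicts $u\in L^2$ for $N=3,4$. \qed

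\section{Proof of Theorem \ref{critical}}
Put $q=p_{l-1}$. Then $q>2^*-1$, because $2+4/N\ge2^*-1$ for $N\ge4$. We truncate the critical term and set
\[
g_n(s)=\sum_{i<l}a_i|s|^{p_i-2}s+a_l\min\{|s|,n\}^{2^*-q}|s|^{q-2}s .
\]
Let $G_n$, $H_n$ and $J_n$ be the corresponding objects. Each summand of $g_n(s)$ is nondecreasing on $(0,\infty)$ after division by $s^{p_1-1}$, and nonincreasing after division by $s^{2^*-1}$. Hence, with $c_0>0$ independent of $n$,
\begin{equation}\label{trunc}
|g_n|\le|g|,\qquad g_n(s)s\ge p_1G_n(s),\qquad G_n(s)\ge c_0|s|^q,\qquad H_n(s)\ge c_0|s|^q .
\end{equation}
So $g_n$ satisfies $(H_1)$--$(H_3)$, $(B)$ and $(Z)$, and $g_n(s)=o(|s|^{1+4/N})$ at $0$.

Fix $k$ and $m$. Theorem~\ref{second} gives solutions of $-\Delta u_n+\omega_nu_n=g_n(u_n)$ with $k$ nodes, $u_n(0)>0$, $\omega_n>0$ and $|u_n|_2^2=m$. The number $\bar c(k,m)$ in \eqref{bounds} does not increase when $G$ increases. By \eqref{level} and \eqref{trunc}, $J_n(u_n)$ is therefore bounded above. From \eqref{NP} we get $|\nabla u_n|_2^2=\frac N2\int\big(g_n(u_n)u_n-2G_n(u_n)\big)$, so
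\begin{equation}\label{coercive}
J_n(u_n)\ge\Big(\frac12-\frac2{N(p_1-2)}\Big)|\nabla u_n|_2^2 ,
\end{equation}
with a positive coefficient. Thus $(u_n)$ is bounded in $E$. Since $\omega_nm\le\int g(u_n)u_n$, the sequence $(\omega_n)$ is bounded too.

The following lemma rules out concentration. Its proof uses the Pohozaev identity at the square root of the concentration scale, an idea taken from Devillanova and Solimini \cite{DS}.

\begin{lemma}\label{sup}
A subsequence of $(u_n)$ is bounded in $L^\infty(\R^N)$.
\end{lemma}

\begin{proof}
The functions $z_n(t)=e^{\nu t}u_n(e^t)$ satisfy $\int_\R(z_n'^2+\nu^2z_n^2)\,dt=\int_0^\infty u_n'^2r^{N-1}dr$. So they are bounded in $H^1(\R)$, and along a subsequence they converge locally uniformly to some $z\in H^1(\R)$. They solve
\[
z_n''=(\nu^2+W_n)z_n,\qquad|W_n(t)|\le C\big(e^{2t}+|z_n(t)|^{2/\nu}\big).
\]
The inequality $q>2^*-1$ means that $N-q\nu<\nu$. We can therefore fix $\vartheta$ with
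\[
N-q\nu<\vartheta<\nu,\qquad\tau:=(\nu-\vartheta)(2^*-1)<2 .
\]
Choose $d>0$ and then $t_*<0$ such that $\nu^2+W_n(t)\ge\vartheta^2$ whenever $t\le t_*$ and $|z_n(t)|\le d$, and such that $|z|<d$ on $(-\infty,t_*]$. Let $t_n=\sup\{t\le t_*:|z_n(t)|\ge d\}$, with $t_n=-\infty$ if this set is empty. Then $t_n\to-\infty$. For large $n$ the maximum principle gives
\begin{equation}\label{decay}
|z_n(t)|\le d\big(e^{\vartheta(t_n-t)}+e^{\vartheta(t-t_*)}\big)\quad\text{for }t_n<t<t_* .
\end{equation}

Suppose that $t_n$ is finite for infinitely many $n$. By \eqref{decay} and the equation, $|z_n|+|z_n'|\le Ce^{\vartheta t_n/2}$ at $t=t_n/2$. The Pohozaev function of $u_n$ is
\[
P_n(e^t)=\frac12z_n'^2-\frac{\nu^2}2z_n^2+e^{Nt}\Big(G_n(u_n)-\frac{\omega_n}2u_n^2\Big),
\]
and its last term is $O(z_n^2)$ for $t\le0$. Hence $P_n(e^{t_n/2})\le Ce^{\vartheta t_n}$. On the other hand, $H_n(s)-\omega_ns^2\ge\frac{c_0}2|s|^q-C$, and $|z_n|\ge d/2$ on an interval of fixed length around $t_n$. So \eqref{EP} yields, for some $c_1>0$,
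\[
P_n(e^{t_n/2})\ge\frac{c_0}2\int_{-\infty}^{t_n/2}|z_n|^qe^{(N-q\nu)t}dt-Ce^{Nt_n/2}\ge c_1e^{(N-q\nu)t_n}-Ce^{Nt_n/2}.
\]
The two estimates are incompatible as $t_n\to-\infty$, because $N-q\nu<\vartheta<N/2$.

Thus $t_n=-\infty$ for large $n$, and \eqref{decay} gives $|u_n(r)|\le Cr^{\vartheta-\nu}$ for $r\le e^{t_*}$. In this region $|\Delta u_n|\le Cr^{-\tau}$, so $|u_n'|\le Cr^{1-\tau}$, which is integrable at $0$. For $r\ge e^{t_*}$ we have $|u_n|\le Cr^{-\nu}$. The lemma follows.
\end{proof}

By Lemma~\ref{sup} there is an $n$ with $|u_n|_\infty\le n$. Then $u=u_n$ and $-u$ form a $k$-nodal pair for \eqref{problem}. Finally, let $w$ be any of the $k+1$ nodal pieces of $u$. Testing the equation with $w$ and using the Gagliardo--Nirenberg inequality, we obtain
\[
|\nabla w|_2^2\le\int g(w)w\le C\sum_i|\nabla w|_2^{N(p_i-2)/2},
\]
with $C$ independent of $k$. All exponents on the right exceed $2$, so $|\nabla u|_2^2\ge(k+1)/C'$ with $C'$ independent of $k$. By \eqref{coercive}, $J(u)\to\infty$ as $k\to\infty$. \qed

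\begin{thebibliography}{99}
\bibitem{BdV} T. Bartsch, S. de Valeriola, Normalized solutions of nonlinear Schr\"odinger equations, \emph{Arch. Math.} 100 (2013), 75--83.
\bibitem{BS} T. Bartsch, N. Soave, A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems, \emph{J. Funct. Anal.} 272 (2017), 4998--5037.
\bibitem{BW} T. Bartsch, M. Willem, Infinitely many radial solutions of a semilinear elliptic problem on $\R^N$, \emph{Arch. Rational Mech. Anal.} 124 (1993), 261--276.
\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations, I. Existence of a ground state, \emph{Arch. Rational Mech. Anal.} 82 (1983), 313--345.
\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, A Lagrangian approach for prescribed mass solutions of cubic-quintic Schr\"odinger equations and $L^2$-supercritical problems, arXiv:2602.19751.
\bibitem{DS} G. Devillanova, S. Solimini, Concentration estimates and multiple solutions to elliptic problems at critical growth, \emph{Adv. Differential Equations} 7 (2002), 1257--1280.
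\bibitem{HT} J. Hirata, K. Tanaka, Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches, \emph{Adv. Nonlinear Stud.} 19 (2019), 263--290.
\bibitem{IT} N. Ikoma, K. Tanaka, A note on deformation argument for $L^2$ normalized solutions of nonlinear Schr\"odinger equations and systems, \emph{Adv. Differential Equations} 24 (2019), 609--646.
\bibitem{Je97} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, \emph{Nonlinear Anal.} 28 (1997), 1633--1659.
\bibitem{Je99} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 787--809.
\bibitem{JL} L. Jeanjean, S.-S. Lu, A mass supercritical problem revisited, \emph{Calc. Var. Partial Differential Equations} 59 (2020), article 174.
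\bibitem{JZZ} L. Jeanjean, J. Zhang, X. Zhong, A global branch approach to normalized solutions for the Schr\"odinger equation, \emph{J. Math. Pures Appl.} 183 (2024), 44--75.
\bibitem{Ne} Z. Nehari, Characteristic values associated with a class of nonlinear second-order differential equations, \emph{Acta Math.} 105 (1961), 141--175.
\bibitem{So20} N. Soave, Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case, \emph{J. Funct. Anal.} 279 (2020), 108610.
\bibitem{So26} N. Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141.
\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.
\bibitem{WY} J. Wang, Z. Yin, Normalized solutions to critical and supercritical Schr\"odinger equations in a ball, arXiv:2610.04935.
\bibitem{WW} J. Wei, Y. Wu, Normalized solutions for Schr\"odinger equations with critical Sobolev exponent and mixed nonlinearities, \emph{J. Funct. Anal.} 283 (2022), 109574.
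\end{thebibliography}

\end{document}
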